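\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\C}{\mathsf{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{An ad\`ele resolution for $K$-theory in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

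\begin{abstract}
We show that the $K$-groups of Beilinson's ad\`ele rings resolve the sheaf $\mathcal K_n$ on smooth varieties of any dimension. This gives an id\`elic formula for all Chow groups. For a constructible version of the ad\`eles we prove the same, in the Nisnevich topology, on every separated quasi-excellent scheme of finite dimension. This includes schemes on which Gersten's resolution fails.
\end{abstract}
\maketitle

Let $X$ be a smooth curve with function field $F$. The classical formula
\[
\operatorname{Pic}X\cong F^{\times}\backslash\A_F^{\times}/{\textstyle\prod_x}\widehat{\OO}_x^{\times}
\]
arises by taking units in the ad\`ele resolution of $\OO_X$. Beilinson \cite{Bei80} extended the additive resolution to all Noetherian schemes. His cosimplicial ring $\A^\bullet(X)$ is the setting for the higher residue symbols studied by Braunling \cite{Bra18}, and it turns the global residue into a sum of local terms. One would like the same for the multiplicative theory, where units become $K$-groups and line bundles become cycles.\medskip

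\textbf{Aim:} Resolve the sheaves $\mathcal K_n$ by $K$-groups of complete ad\`eles, in every dimension and without assuming smoothness.\medskip

The subject goes back to Parshin \cite{Par83}. Complete $K$-ad\`eles were developed for smooth surfaces by Osipov \cite{Osi97} and, with cycle module coefficients, by Braunling \cite{Bra14}. Chinburg, Pappas and Taylor \cite{CPT15} used them on arithmetic surfaces. Gorchinskiy \cite{Gor08} treated smooth varieties of any dimension over infinite perfect fields, but with uncompleted ad\`eles, so that no higher local fields occur. Morrow \cite{Mor12} treated singular schemes of dimension one. He proposed the above aim as a conjectural alternative to Gersten's resolution, more functorial and valid on singular schemes. Such an alternative is also needed for regular schemes, since Gersten's conjecture fails in mixed characteristic \cite{Fel26}, \cite{OAI26}.

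Ad\`elic descent is known in all dimensions for perfect complexes \cite{Gro17} and for the $K$-theory spectrum \cite{Kim21}; see \cite{Kon25} for a continuous variant. These results describe a limit of categories or spectra. They do not determine the cohomology of the individual complexes $K_n(\A^\bullet(X))$.

\subsection{The results}
All schemes are separated. Let $E$ be a localizing invariant with values in spectra which preserves filtered colimits, and put $E_n=\pi_nE$. It may be linear over any ring over which $X$ is defined. Examples are nonconnective $K$-theory, $K$-theory with finite coefficients, $K(-[G])$ for a group $G$, and Hochschild homology. We write $\mathcal E_n$ for the sheaf associated to $E_n$.

\begin{nonumtheorem}[Smooth varieties]
Let $X$ be a smooth variety over an arbitrary field. Then $U\mapsto E_n(\A^\bullet(U))$ is a flasque resolution of the Zariski sheaf $\mathcal E_n$. The sum of the iterated boundary maps along all flags is a quasi-isomorphism from it to the Gersten complex. In particular,
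\[
\operatorname{CH}^p(X)\cong H^p\bigl(K_p(\A^\bullet(X))\bigr).
\]
\end{nonumtheorem}

See Theorem \ref{thm_smooth}. For general schemes we replace completions at points by completions along the members of a finite stratification, and then refine the stratification. This yields the \emph{constructible ad\`eles} $\A_c^\bullet(X)$ of \S\ref{sect_constr}.

\begin{nonumtheorem}[Singular and arithmetic schemes]
Let $X$ be a quasi-excellent Noetherian scheme of finite dimension. Then $V\mapsto E_n(\A_c^\bullet(V))$ is a resolution of the Nisnevich sheaf $\mathcal E_n$ by acyclic sheaves. In particular,
\[
H^p_{\mathrm{Nis}}(X,\mathcal K_n)\cong H^p\bigl(K_n(\A_c^\bullet(X))\bigr)\qquad\text{for all }p,n.
\]
\end{nonumtheorem}

See Theorem \ref{thm_general}. Both complexes are contravariant for all morphisms, and for $K$-theory they carry products. The two proofs are independent. The first combines Gabber's proof of the Gersten conjecture with a contraction of the ad\`eles. For the second, the difficulty is that invariance under completion is a property of the spectrum $E$, whereas we need it for each homotopy group after sheafification. We obtain this from a partition of unity built out of transfers, in \S\ref{sect_hens}.

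\section{Ad\`eles}

\subsection{Beilinson's ad\`eles}
Let $X$ be Noetherian. An \emph{$X$-algebra} is a commutative ring $B$ with a morphism $\Spec B\to X$. Let $\Fl(X)_p$ be the set of chains of specializations $\eta_0\geq\dots\geq\eta_p$, with repetitions allowed. For $K\subseteq\Fl(X)_p$ put ${}_\eta K=\{\Delta\mid(\eta,\Delta)\in K\}$. For a coherent sheaf $\mathcal F$, set $\A(K,\mathcal F)=\prod_{\eta\in K}\widehat{\mathcal F}_\eta$ if $p=0$, and
\[
\A(K,\mathcal F)={\textstyle\prod_{\eta\in X}}\varprojlim\nolimits_i\A({}_\eta K,\mathcal F\otimes\OO_\eta/\mm_\eta^i)
\]
if $p>0$. One extends this to quasi-coherent sheaves by filtered colimits. We write $\A(K)=\A(K,\OO_X)$, $\A_\Delta=\A(\{\Delta\})$ and $\A^p(X)=\A(\Fl(X)_p)$.

We use the following facts from \cite{Bei80}, \cite{Hub91}. The functor $\A(K,-)$ is exact. It turns finite disjoint unions of sets $K$ into products, and it can be computed on any open subscheme containing the chains in $K$. Hence $\A(K)$ is a flat $X$-algebra, and $\A(K,\mathcal F)$ is the pullback of $\mathcal F$ to it. Omitting and repeating entries of chains gives the cofaces $\delta^i$ and codegeneracies $\sigma^i$ of a cosimplicial $X$-algebra $\A^\bullet(X)$.

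\begin{lemma}\label{lem_funct}
A morphism $u\colon Y\to X$ of Noetherian schemes induces functorial maps $\A^p(X)\to\A^p(Y)$ covering $u$. If $u$ is finite, then $\Spec\A^p(Y)=\Spec\A^p(X)\times_XY$.
\end{lemma}

\begin{proof}
We construct $\A(K,\mathcal F)\to\A(L,u^*\mathcal F)$ for $u(L)\subseteq K$ by induction on $p$. We may assume that $\mathcal F$ is coherent. If $u(\xi)=\eta$, then $u({}_\xi L)\subseteq{}_\eta K$, and there are maps $u^*(\mathcal F\otimes\OO_\eta/\mm_\eta^i)\to u^*\mathcal F\otimes\OO_\xi/\mm_\xi^i$. Apply the induction hypothesis, and take the limit over $i$ and the product over $\xi$.

For finite $u$ we claim that $\A(K,u_*\mathcal G)\to\A(u^{-1}K,\mathcal G)$ is bijective. We may assume that $\mathcal G$ is coherent. The pro-system $u_*\mathcal G\otimes\OO_\eta/\mm^i_\eta$ is isomorphic to $\bigoplus_{\xi\mapsto\eta}u_*(\mathcal G\otimes\OO_\xi/\mm_\xi^i)$. Only chains in $\overline{\{\xi\}}$ contribute to the ad\`eles of $\mathcal G\otimes\OO_\xi/\mm_\xi^i$, and the chains of $u^{-1}({}_\eta K)$ lying there form the set ${}_\xi(u^{-1}K)$. So the claim follows by induction. Take $\mathcal G=\OO_Y$.
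\end{proof}

\subsection{Constructible ad\`eles}\label{sect_constr}
A \emph{stratification} $\SSS$ of $X$ is a finite partition into subsets, each of which is closed in some affine open. Let $\tau\in\SSS$ be cut out by an ideal $I$ in the affine open $U$, and let $B$ be a Noetherian $X$-algebra. We write $\widehat B_\tau$ for the $I$-adic completion of the coordinate ring of $\Spec B\times_XU$. It is the ring of functions on the formal completion along the preimage of $\tau$, so it does not depend on $U$. The same definition applies to $X$ in place of $\Spec B$.

The functor $\C B=\prod_{\tau\in\SSS}\widehat B_\tau$ is a monad. Its multiplication $\C\C B\to\C B$ is the projection to the factors $(\widehat B_\tau)^\wedge_\tau=\widehat B_\tau$. Refinements of $\SSS$ induce morphisms of monads. Completions along strata appear for coherent sheaves in \cite{Hor16}.

\begin{definition}
Put $\A_\SSS^\bullet(X)=\C^{\bullet+1}\OO_X$ and $\A_c^\bullet(X)=\colim_\SSS\A^\bullet_\SSS(X)$.
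\end{definition}

Thus $\A_\SSS^p(X)$ has one factor for each tuple $(\tau_0,\dots,\tau_p)$ of strata, obtained by completing first along $\tau_p$ and last along $\tau_0$. The preimage of a stratification can always be refined to a stratification, so $\A_c^\bullet$ is a contravariant functor. For each $\tau$, projection to the factors with $\tau_0=\tau$ is an extra codegeneracy for the coaugmented cosimplicial ring
\begin{equation}\label{eq_split}
\widehat B_\tau\longrightarrow(\C^{\bullet+1}B)^\wedge_\tau .
\end{equation}

\begin{example}
Stratify $\Spec k[s,t]$ by $\tau_0=\{t\neq0\}$, $\tau_1=\{t=0,\ s\neq0\}$ and the origin $\tau_2$. The factors belonging to $(\tau_2)$, $(\tau_1,\tau_2)$ and $(\tau_0,\tau_1,\tau_2)$ are $k[[s,t]]$, $k((s))[[t]]$ and $k((s))((t))$. For a smooth curve, $\A_c^0\subset\A^0=F\times\prod_x\widehat\OO_x$ consists of the $(a,(a_x))$ with $a_x=a$ for almost all $x$.
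\end{example}

\begin{lemma}\label{lem_sheaf}
Let $X$ have finite dimension, and let $h$ be a functor from $X$-algebras to abelian groups which preserves finite products. Then $V\mapsto h(\A_c^p(V))$ is a Nisnevich sheaf on $X$ without higher cohomology.
\end{lemma}

\begin{proof}
Let $\pi\colon V\to Y$ be a morphism of \'etale $X$-schemes of finite type which is an isomorphism over a closed subscheme $Z\subseteq Y$. Put $U=Y\setminus Z$. Consider pairs of stratifications $\SSS$ of $Y$ and $\SSS'$ of $V$ with two properties: $Z$ is a union of strata, and the preimage of each stratum of $\SSS$ is a union of strata of $\SSS'$ which are open and closed in it. Such pairs are cofinal, by Noetherian induction. Indeed, over a small open part of an irreducible closed subset, $\pi$ is finite \'etale, and the components of the preimage are disjoint and lie in prescribed neighbourhoods of their generic points.

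For such a pair the two monads agree on $V$-algebras. Moreover, the completion of $Y$ along a stratum in $Z$ equals the completion of $V$ along its preimage. Sort the factors according to whether $\tau_p$ lies over $U$ or over $Z$, and pass to the colimit. We get
\[
\A_c^p(Y)=\A^p_c(U)\times Q,\qquad\A_c^p(V)=\A_c^p(\pi^{-1}U)\times Q
\]
with the same ring $Q$. So our presheaf sends elementary Nisnevich squares to short exact sequences, and it vanishes on $\varnothing$. The Brown--Gersten criterion \cite[\S3.1]{MV99} gives the claim.
\end{proof}

\subsection{Supports}
For an $X$-algebra $B$ and a closed $Z\subseteq X$, let $E_Z(B)$ be the value of $E$ on the perfect complexes supported over $Z$. We use the localization sequences of \cite{TT90} and \emph{excision} \cite[Thm. 2.6.3]{TT90}, \cite[Lemma 5.12]{Bha16}. Excision says that a ring map $B\to B'$ induces an equivalence on perfect complexes supported on $V(g_1,\dots,g_m)$ if it induces a quasi-isomorphism on the Koszul complexes of $g_1,\dots,g_m\in B$. In particular, $E_Z(B)\simeq E_Z(B')$ if $B$ and $B'$ are flat over $X$ and the map is an isomorphism over the subscheme $Z$.

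\section{Smooth varieties}

\subsection{Local symbols}
Let $X$ be smooth of pure dimension $d$ over a field. For $x\in X$ let $E_x(B)$ be the value of $E$ on $\Spec B\times_X\Spec\OO_x$ with supports over $x$. Filter $E(B)$ by
\[
F^c=\colim_{\operatorname{codim}Z\geq c}E_Z(B).
\]
Localization and continuity give $F^c/F^{c+1}\simeq\bigoplus_{x\in X^{(c)}}E_x(B)$. We obtain a complex $(G^\bullet(B),\partial)$, natural in $B$, with
\[
G^c(B)={\textstyle\bigoplus_{x\in X^{(c)}}}\pi_{n-c}E_x(B).
\]
Taking $X$ in place of $\Spec B$ gives the Gersten complex $G^\bullet(X)$. For $K$-theory its terms are $\bigoplus_xK_{n-c}(k(x))$.

If all chains in $K$ begin with $x$, then $\A({}_xK)$ and $\A(K)$ have the same fibre $\A({}_xK,k(x))$ over $x$. So excision gives
\begin{equation}\label{eq_exc}
\delta^0\colon E_x(\A({}_xK))\overset{\sim}{\longrightarrow}E_x(\A(K)).
\end{equation}
Let $\Delta=(x_0>\dots>x_p)$ with $\operatorname{codim}x_i=i$, and put $\Delta_i=(x_i>\dots>x_p)$. Composing the maps
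\[
E_{x_i}(\A_{\Delta_i})\simeq E_{x_i}(\A_{\Delta_{i+1}})\overset{\partial}{\longrightarrow}E_{x_{i+1}}(\A_{\Delta_{i+1}})[1]
\]
for $0\leq i<p$ defines the \emph{local symbol}
\[
\partial_\Delta\colon E_n(\A_\Delta)\to\pi_{n-p}E_{x_p}(\widehat\OO_{x_p})=\pi_{n-p}E_{x_p}(\OO_{x_p}).
\]

\begin{theorem}\label{thm_smooth}
Let $\alpha\in E_n(\A^p(X))$ have images $\alpha_\Delta\in E_n(\A_\Delta)$. Then $\partial_\Delta\alpha_\Delta=0$ for almost all $\Delta$ as above, and
\[
\alpha\longmapsto(-1)^{p(p+1)/2}{\textstyle\sum_\Delta}\,\partial_\Delta\alpha_\Delta
\]
is a quasi-isomorphism $E_n(\A^\bullet(X))\to G^\bullet(X)$. The complex $U\mapsto E_n(\A^\bullet(U))$ is a flasque resolution of $\mathcal E_n$.
\end{theorem}

We prove this with the bicomplex $G^c(\A^p(X))$, starting with its rows.

\subsection{Effacement}

\begin{lemma}\label{lem_rows}
The sequence $0\to E_n(\A^p(X))\overset{\iota}{\to}G^0(\A^p(X))\to G^1(\A^p(X))\to\cdots$ is exact.
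\end{lemma}

\begin{proof}
It suffices to show that each map $F^{c+1}\to F^c$ vanishes on homotopy groups. Let $Z\subset X$ have codimension $>c$. For any finite open cover $(U_i)$, the ring $\A^p(X)$ is a finite product of direct factors of the rings $\A^p(U_i)$. So it suffices to find, near each point of $Z$, an open $U$ and a closed $Z'\supseteq Z\cap U$ of codimension $\geq c$ in $U$ such that $E_{Z}(\A^p(U))\to E_{Z'}(\A^p(U))$ vanishes on homotopy groups.

Gabber's presentation lemma (\cite[Thm. 3.1.1]{CHK97}, and \cite{HK20} for finite fields) provides a neighbourhood $U$, an affine open $W\subseteq\mathbb A^{d-1}$ and an \'etale map $\varphi\colon U\to\mathbb A^1_W$ with the following properties. The scheme $Z_U=Z\cap U$ is finite over $W$, the map $\varphi$ embeds it as a closed subscheme of $\mathbb A^1_W$, and $\varphi^{-1}(\varphi(Z_U))=Z_U$. Let $Y\subseteq W$ be the image of $Z_U$, and let $Z'\subseteq U$ be the preimage of $Y$. It has codimension $\geq c$.

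Put $C=\A^p(W)$. By Lemma \ref{lem_funct} we get a map $C[v]\to\A^p(U)$ of flat $\mathbb A^1_W$-algebras, and over $Z_U$ both sides become $\A^p(Z_U)$. Excision gives $E_{Z_U}(C[v])\simeq E_Z(\A^p(U))$. It remains to show that $E_{Z_U}(C[v])\to E_Y(C[v])$ vanishes on homotopy groups.

Since $Z_U$ is closed in $\mathbb P^1_W$, this map factors through $E_Y(\mathbb P^1_C)$. By the projective bundle formula, the image of a class there is $a\cdot[\OO]+b\cdot[\OO(-1)]$ with $a,b\in\pi_*E_Y(C)$. Its restriction to infinity is $a+b$, which is zero because $Z_U$ misses infinity. Its restriction to the affine line is the pullback of $a+b$, so it is zero as well.
\end{proof}

The same argument with $\OO_U$ in place of $\A^p(U)$ is the usual proof that $U\mapsto G^\bullet(U)$ is a flasque resolution of $\mathcal E_n$, see \cite{Qui73}, \cite{CHK97}.

\subsection{Contraction}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
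\textbf{(1)} For $x\in X$ let $B_x^p$ be the factor of $\A^{p+1}(X)$ given by the chains beginning with $x$. With the cofaces $\delta^{i+1}$, these rings form a cosimplicial $X$-algebra. It is coaugmented by $B_x^{-1}=\widehat\OO_x$ and has the extra codegeneracy $\sigma^0$. The map $\delta^0\colon\A^\bullet(X)\to B_x^\bullet$ is cosimplicial. By Eq. \eqref{eq_exc} it is an equivalence on $E_x$, since chains outside $\overline{\{x\}}$ contribute nothing to the fibre over $x$. Hence each column
\[
0\to G^c(X)\overset{D}{\to}G^c(\A^0(X))\overset{D}{\to}G^c(\A^1(X))\to\cdots
\]
has a contraction $s$, with $sD+Ds=1$. As $\sigma^0\delta^0=1$, the component of $s$ at $x$ is the projection $\A^p(X)\to B_x^{p-1}$ followed by the inverse of the equivalence \eqref{eq_exc}.

\textbf{(2)} Define $\nu_p=s(\partial s)^p\iota\colon E_n(\A^p(X))\to G^p(X)$. Each of the $p$ applications of $\partial$ produces finitely many nonzero components. Both $\partial$ and Eq. \eqref{eq_exc} commute with projections to smaller sets of chains. So the term of $\nu_p\alpha$ which passes through $x_0,\dots,x_p$ is $\partial_\Delta\alpha_\Delta$, and $\nu_p\alpha$ is the finite sum of these terms.

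On $\partial$-closed elements we have $\partial sD=-D\partial s$, and $sD=1$ on $G^\bullet(X)$. This gives $\nu_{p+1}D=(-1)^{p+1}\partial\nu_p$, so the stated map is a morphism of complexes. The augmented rows and columns of the bicomplex are exact, so $E_n(\A^\bullet(X))$ and $G^\bullet(X)$ have isomorphic cohomology. For a cocycle $\alpha$, the elements $s(\partial s)^j\iota\alpha$ form the zig-zag computing this isomorphism up to sign. Thus our map is a quasi-isomorphism.

\textbf{(3)} A chain lies in an open set if and only if its last point does. Therefore $U\mapsto E_n(\A^p(U))$ is a flasque sheaf. The maps $\nu_p$ commute with restriction to opens, and $\nu_0$ respects the coaugmentations from $\mathcal E_n$. Since the Gersten complex resolves $\mathcal E_n$, so does the ad\`ele complex.
\end{proof}

\begin{corollary}
We have $\operatorname{CH}^p(X)\cong H^p(K_p(\A^\bullet(X)))$, and the Alexander--Whitney product induces the intersection product up to sign. If $X$ is proper over $k$, then the push-forward $H^d(X,\mathcal K_{d+m})\to K_m(k)$ is induced, up to sign, by
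\[
K_{d+m}(\A^d(X))\longrightarrow K_m(k),\qquad\alpha\longmapsto{\textstyle\sum_\Delta}N_{k(x_d)/k}\,\partial_\Delta\alpha_\Delta .
\]
\end{corollary}

\begin{proof}
The Alexander--Whitney product lifts the product of the sheaves $\mathcal K_n$ to their flasque resolutions, so it computes the cup product. Now use Bloch's formula \cite{Qui73}, its multiplicativity \cite{Gra78}, and the proper push-forward of Gersten complexes \cite{Gil81}.
\end{proof}

\section{Excisive functors}

\subsection{Axioms}
In this section and the next, $R$ is a Noetherian ring and all rings are $R$-algebras.

\begin{definition}
A \emph{functor with transfers} is a functor $h$ from $R$-algebras to abelian groups which preserves filtered colimits and finite products, together with homomorphisms $\tr_P\colon h(A[y]/P)\to h(A)$ for all monic $P\in A[y]$. These are required to be natural in $(A,P)$ and to satisfy:
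\begin{itemize}
\item $\tr_{y-a}$ is induced by evaluation at $a$;
\item $\tr_{PQ}(c)=\tr_P(c|_{A[y]/P})+\tr_Q(c|_{A[y]/Q})$.
\end{itemize}
A \emph{theory} $\Phi$ is a bounded complex of such functors whose differentials commute with transfers.
\end{definition}

For $g\in A$ let $\Gamma_g\Phi(A)$ be the mapping fibre of $\Phi(A)\to\Phi(A_g)$. For an augmented $S$-algebra $B=S\oplus J$ put $\widetilde\Phi(B)=\ker(\Phi(B)\to\Phi(S))$. \emph{Ind-smooth} means a filtered colimit of smooth algebras.

\begin{definition}
A theory $\Phi$ is \emph{excisive} if, for every $S$, every $g\in S$ and every ind-smooth augmented $S_g$-algebra $S_g\oplus J$, the map $\widetilde\Phi(S\oplus J)\to\widetilde\Phi(S_g\oplus J)$ is a quasi-isomorphism. Equivalently, $\Gamma_g\Phi(S)\to\Gamma_g\Phi(S\oplus J)$ is a quasi-isomorphism.
\end{definition}

If $\Phi$ is excisive and $f\in R$, then so are $A\mapsto\Phi(A_f)$ and $\Gamma_f\Phi$.

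\begin{example}\label{ex_E}
Each $E_n$ is an excisive functor with transfers. Restriction of scalars defines $\tr_P$. The exact sequence $0\to A[y]/Q\to A[y]/PQ\to A[y]/P\to0$ and the additivity of $E$ give the second axiom. If $g$ acts invertibly on $J$, then $S\to S\oplus J$ is a quasi-isomorphism on Koszul complexes of $g$. By excision, the square formed by the values of $E$ on $S$, $S\oplus J$, $S_g$, $S_g\oplus J$ is cartesian. The augmentations split it, so $\widetilde E_n(S\oplus J)\cong\widetilde E_n(S_g\oplus J)$.
\end{example}

Write $H_fA$ for the henselization of $A$ along $f$. We need the following facts, see \cite{Gab92} and \cite[More on Algebra]{Sta}.
\begin{description}
\item[H1] Whether an ideal is henselian depends only on the underlying non-unital ring. For ideals $I\subseteq I'$ of $A$, the pair $(A,I')$ is henselian if and only if $(A,I)$ and $(A/I,I'/I)$ are.
\item[H2] Henselization commutes with filtered colimits and finite base change. In particular, $\Phi\circ H_f$ is a theory if $\Phi$ is.
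\item[H3] Points of a smooth algebra lift along the quotient by a henselian ideal.
\item[H4] (Gabber, \cite[Tag 09XI]{Sta}) An ideal $I$ is henselian if and only if it lies in the Jacobson radical and every monic $P\equiv y^{\ell-1}(y-1)\pmod I$ has a root in $1+I$.
\end{description}

\subsection{Tubes}
Let $T=S\oplus J$ be an augmented $S$-algebra and $g\in S$. Let $J_N\subseteq J_g$ be the non-unital $S$-subalgebra generated by $g^{-N}J$. We call $T_N=S\oplus J_N$ the $N$-th \emph{tube} along $g$. The colimit of the tubes is $S\oplus J_g$.

\begin{lemma}\label{lem_tube}
Let $B$ be an $S$-algebra whose $g$-power torsion is killed by $g^b$, and let $\mathfrak j\subseteq B$ be an ideal. An $S$-algebra map $\theta\colon T\to B$ with $\theta(J)\subseteq g^{N+b}\mathfrak j$ has a unique extension to $T_N$ sending $J_N$ into $g^bB$. This extension sends $J_N$ into $\mathfrak j$.
\end{lemma}

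\begin{proof}
The ideal $g^bB$ embeds in $B_g$, and $\theta_g$ maps $J_N$ into the image of $g^b\mathfrak j$.
\end{proof}

Over a Noetherian ring, one value of $b$ serves for all flat algebras.

From now on we fix an excisive theory $\Phi$ and an element $f\in R$. For a ring map $B_1\to B_2$ let $[B_1\to B_2]$ be the mapping fibre of $\Gamma_f\Phi(B_1)\to\Gamma_f\Phi(B_2)$.

\begin{lemma}[Continuity]\label{lem_cont}
Let $S\to V$ be a map of Noetherian rings. Let $T_1\to T_2$ be an arrow over it, with $T_1$ smooth over $S$ and $T_2$ smooth over $V$, and let $c\in H^i[T_1\to T_2]$. There is an integer $m$ with the following property. Suppose that $B_1\to B_2$ is an arrow over $S\to V$, with $B_1$ flat over $S$ and $B_2$ flat over $V$. If two morphisms $\varphi,\psi$ from $(T_1\to T_2)$ to $(B_1\to B_2)$ over $S\to V$ agree modulo $f^m$, then $\varphi_*c=\psi_*c$.
\end{lemma}

\begin{proof}
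Regard $T_1\otimes_ST_1$ as a smooth $T_1$-algebra through the first factor, augmented by multiplication, and similarly for $T_2\otimes_VT_2$. Let $W_{1,N}\to W_{2,N}$ be their tubes along $f$, with colimit $W_{1,\infty}\to W_{2,\infty}$. As $\Phi$ is excisive, the augmentation $[W_{1,\infty}\to W_{2,\infty}]\to[T_1\to T_2]$ is a quasi-isomorphism. The inclusions of the two tensor factors are both sections of it. So they send $c$ to the same class in the colimit, hence already in some $H^i[W_{1,N}\to W_{2,N}]$.

Take $m=N+b$, where $b$ bounds the $f$-power torsion of $S$ and $V$. By Lemma \ref{lem_tube}, the maps $\varphi\otimes\psi$ extend to $W_{1,N}$ and $W_{2,N}$. By uniqueness these extensions form a morphism of arrows.
\end{proof}

With $V=0$ we get the same statement for classes in $H^i\Gamma_f\Phi(T_1)$. The next lemma extends an approximation argument used by Morrow in dimension one \cite[\S2]{Mor12}.

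\begin{lemma}\label{lem_compl}
If $A$ is quasi-excellent with $f$-adic completion $\widehat A$, then $\Gamma_f\Phi(H_fA)\to\Gamma_f\Phi(\widehat A)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $S=H_fA$. The map $S\to\widehat A$ is a regular map of Noetherian rings \cite[Tags 0AH2, 0AH3]{Sta}. By Popescu's theorem, $\widehat A$ is a filtered colimit of smooth $S$-algebras $T$. By \textbf{H3}, for every $m$ the map $T\to\widehat A/f^m=S/f^m$ lifts to a retraction $T\to S$. The existence of retractions gives injectivity on cohomology. For a class $c$ defined over $T$ and large $m$, Lemma \ref{lem_cont} shows that $T\to\widehat A$ and $T\to S\to\widehat A$ have the same effect on $c$. This gives surjectivity.
\end{proof}

\section{A partition of unity}\label{sect_hens}

We want to apply Lemma \ref{lem_compl} repeatedly, and for this we need the following.

\begin{proposition}\label{prop_key}
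The theory $(\Gamma_f\Phi)\circ H_f$ is excisive.
\end{proposition}

\textit{Beware:} The theory $\Phi\circ H_f$ need not be excisive. The obstacle in general is that henselization does not commute with localization. The next lemma shows that the discrepancy is invisible in the groups we need. Its model is the substitution $t\mapsto et$ in Quillen's patching argument \cite{Qui76} and in Vorst's localization theorem \cite{Vor79}. As in Voevodsky's work \cite{Voe00}, transfers serve to handle \'etale neighbourhoods.

\begin{lemma}\label{lem_core}
Let $B$ be an ind-smooth augmented $S$-algebra with augmentation ideal $J_B$, and suppose that $fJ_B$ is henselian. Then $\Gamma_f\widetilde\Phi(B)\to\Gamma_f\widetilde\Phi(H_fB)$ is a quasi-isomorphism, where $H_fB$ is augmented over $H_fS$.
\end{lemma}

\begin{proof}
\textbf{(1)} \textit{Reductions.} By a colimit argument, we may assume that $B$ is the henselization of a smooth augmented algebra $T=S\oplus J$ along $fJ$. For an $S$-algebra $S'$ let $B(S')=S'\oplus J(S')$ be the henselization of $T\otimes_SS'$ along the ideal generated by $fJ$. Put $M(S')=\Gamma_f\widetilde\Phi(B(S'))$. This functor preserves filtered colimits and finite products.

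The ring $B(H_fS)$ is henselian along $f$, by \textbf{H1} applied to $fJ(H_fS)\subseteq fB(H_fS)$. It is ind-\'etale over $B$ with the same reduction modulo $f$, so it equals $H_fB$. We must therefore show that $M(S)\simeq M(H_fS)$.

Let $P\in S[y]$ be monic with $P\equiv y^{\ell-1}(y-1)\pmod f$, where $\ell\geq1$. Put
\[
S'=S[y]/P,\qquad g=yP'(y)\in S',\qquad V=S'_g .
\]
Then $V$ is \'etale over $S$ and $V/f=S/f$. It contains the root $y\equiv1$ of $P$. For $\ell=1$ it is the localization at an arbitrary element of $1+fS$. By \textbf{H4}, the map $S\to H_fS$ is a transfinite composition of extensions of this kind. So it suffices to prove $M(S)\simeq M(V)$, for all $S$, $T$ and $P$. These data descend to a finitely generated $R$-algebra, so we may assume that $S$ is Noetherian.

The fibre of $M(S)\to M(V)$ is the direct summand of $[B(S)\to B(V)]$ on which the augmentation vanishes. Fix a cohomology class $c$ of this summand. We show that $c=0$.

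\textbf{(2)} \textit{Scaling.} Let $L$ be a finite free $S$-algebra, and let $e\in L$ satisfy $e(1-e)\in f^mL$ with $m\geq1$. The rule $s+j\mapsto s+ej$ defines an $S$-algebra map $T\to B(L)/e(1-e)J(L)$. The ideal $e(1-e)J(L)$ lies in $fJ(L)$, so it is henselian. By \textbf{H3} we can choose a lift $T\to B(L)$. It sends $J$ into $eJ(L)$. Hence it extends uniquely to $B(S)$, and its base change extends uniquely to $B(V)$. We obtain a morphism of arrows
\[
\theta_e\colon\bigl(B(S)\to B(V)\bigr)\longrightarrow\bigl(B(S)\otimes_SL\to B(V)\otimes_SL\bigr)
\]
which respects the augmentations. Since $B(S)/f^mJ(S)=T/f^mJ$, and likewise over $V$, we have
\begin{equation}\label{eq_cong}
\theta_e(s+j)\equiv s+ej\pmod{f^m}
\end{equation}
for all elements $s+j$ of $B(S)$ and of $B(V)$.

\textbf{(3)} \textit{There is an integer $a$ such that $\theta_{e*}c=0$ whenever $L=S'$ and $e\in g^aS'$.} Let $T'_N$ be the tubes of $T\otimes_SS'$ along $g$. Let a superscript $h$ denote henselization along $f$ times the augmentation ideal. Define $D_N$ as the fibre of
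\[
\Gamma_f\widetilde\Phi\bigl((T'_N)^h\bigr)\longrightarrow\Gamma_f\widetilde\Phi\bigl((T'_N\otimes_SV)^h\bigr).
\]
The ring $B'=\colim_N(T'_N)^h$ is flat over $S'\oplus(J\otimes_SS')_g$, and its augmentation ideal $J'$ is extended from there. So $g$ acts invertibly on $J'$. The ring $B'_g=V\oplus J'$ is ind-\'etale over $T\otimes_SV$ with the same reduction modulo $fJ$. It is henselian along $fJ'$ by \textbf{H1}, so it equals $B(V)$. Since $\Gamma_f\Phi$ is excisive, $\Gamma_f\widetilde\Phi(B')\simeq M(V)$. The same argument applies after base change to $V$. Thus $\colim_ND_N$ is the fibre of $M(V)\to M(V\otimes_SV)$.

Now $V\otimes_SV=V\times V'$, where the first factor is the diagonal and $f$ is invertible in $V'$. Hence $M(V')$ is acyclic, and so is $\colim_ND_N$. So $c$ maps to zero in some $D_N$.

Take $a=N+b$, where $b$ bounds the $g$-power torsion of $S'$. If $e\in g^aS'$, then by Lemma \ref{lem_tube} the $S'$-linear extension of $\theta_e|_T$ extends to $T'_N\to B(S')$, respecting the augmentations. This map and its base change to $V$ extend to the henselizations. Therefore $\theta_{e*}c$ factors through the image of $c$ in $D_N$, which is zero.

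\textbf{(4)} \textit{For large $m$ we have $\tr_P\theta_{e*}c=c$ whenever $e\in S'$ is, modulo $f^m$, the idempotent of the component $y\equiv1$.} Choose an arrow $T_1\to T_2$ as in Lemma \ref{lem_cont}, mapping to $B(S)\to B(V)$, such that $c$ comes from a class $c_1$ on it.

Let $W_1$ be the $S$-algebra whose points in $A$ are the pairs $(\Pi,\theta)$, where $\Pi\in A[y]$ is monic of degree $\ell$ and $\theta\colon T_1\to A[y]/\Pi$ is an $S$-algebra map. It is a Weil restriction of a smooth algebra over the space of monic polynomials, so it is smooth over $S$. Define the smooth $V$-algebra $W_2$ from $T_2$ in the same way. The universal pairs give an arrow $W_1\to W_2$ and a class $c_W=\tr_\Pi\theta_*c_1$ on it. Let $m\geq1$ be large enough for Lemma \ref{lem_cont} to apply to both $c_1$ and $c_W$.

By Hensel's lemma, $P\equiv(y-u)Q\pmod{f^m}$ for some $u\in1+fS$ and some monic $Q\in S[y]$ with $Q\equiv y^{\ell-1}\pmod f$. Put $P_0=(y-u)Q$ and $L_0=S[y]/P_0$. Then
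\[
L_0/f^m=S'/f^m=S/f^m\times(S/f^m)[y]/Q,
\]
and $e$ reduces to $(1,0)$. Lift this element to $e_0\in L_0$. The pairs $(P,\theta_e)$ and $(P_0,\theta_{e_0})$ define two morphisms from $W_1\to W_2$ to $B(S)\to B(V)$. By Eq. \eqref{eq_cong} they agree modulo $f^m$. Continuity for $c_W$ and the transfer axioms give
\[
\tr_P\theta_{e*}c=\tr_{P_0}\theta_{e_0*}c=\theta'_*c+\tr_Q\theta''_*c,
\]
where $\theta'$ and $\theta''$ are the reductions of $\theta_{e_0}$ modulo $y-u$ and modulo $Q$. Modulo $f^m$, the map $\theta'$ is the identity and $\theta''$ is the augmentation followed by the structure map. Continuity for $c_1$ gives $\theta'_*c=c$ and $\theta''_*c=0$.

\textbf{(5)} The element $g$ is a unit in the first factor of $S'/f^m$ and is nilpotent in the second. So $(1,0)$ has a lift $e\in g^aS'$. For this $e$, steps (3) and (4) give $c=\tr_P\theta_{e*}c=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
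Let $S_g\oplus J$ be ind-smooth over $S_g$, and put $B=H_f(S\oplus J)$. By flatness and \textbf{H2}, we have $B=H_fS\oplus J'$ with $J'=J\otimes_{S\oplus J}B$. So $g$ acts invertibly on $J'$, and $B_g=(H_fS)_g\oplus J'$ is ind-smooth over $(H_fS)_g$. The ideal $fJ'$ is henselian by \textbf{H1}. Since $\Gamma_f\Phi$ is excisive, and by Lemma \ref{lem_core},
\[
\Gamma_f\widetilde\Phi(B)\simeq\Gamma_f\widetilde\Phi(B_g)\simeq\Gamma_f\widetilde\Phi(H_f(B_g)).
\]
Finally, $H_f(B_g)=H_f(S_g\oplus J)$, because $B_g$ is ind-\'etale over $S_g\oplus J$ with the same reduction modulo $f$.
\end{proof}

\section{The resolution on general schemes}

\begin{theorem}\label{thm_general}
Let $X$ be a quasi-excellent Noetherian scheme of finite dimension. Let $h$ be an excisive functor with transfers on $X$-algebras, for example $h=E_n$. Then $V\mapsto h(\A_c^\bullet(V))$ is a resolution of the Nisnevich sheaf $h_{\mathrm{Nis}}$ by acyclic sheaves. Consequently,
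\[
H^p_{\mathrm{Nis}}(X,h_{\mathrm{Nis}})\cong H^p\bigl(h(\A_c^\bullet(X))\bigr).
\]
\end{theorem}

\begin{proof}
\textbf{(1)} By Lemma \ref{lem_sheaf}, only local exactness remains to be shown. Consider a cohomology class of the cone of $h\to h(\A_c^\bullet(-))$ on an affine \'etale $X$-scheme $\Spec R$. It comes from a single stratification. By Noetherian induction we can refine this to a stratification of the form
\[
\tau_i=V(f_1,\dots,f_{i-1})\cap D(f_i),\qquad1\leq i\leq r,
\]
where $f_i\in R$ and $f_r=1$. Let $\C$ be its monad, and write $\widehat A_i$ for $\widehat A_{\tau_i}$. Completions of quasi-excellent rings along ideals are quasi-excellent, by Gabber's theorem \cite{KS21}. So $\C$ preserves quasi-excellence.

For a theory $\Phi$ and a quasi-excellent $R$-algebra $A$, let $\Ad\Phi(A)$ be the total complex of $\Phi(\C^{\bullet+1}A)$. Call $\Phi$ \emph{resolved} if $\Phi\to\Ad\Phi$ becomes a quasi-isomorphism after Nisnevich sheafification on the affine \'etale $R$-schemes. It suffices to prove that $h$ is resolved. Theories are bounded, so $\Ad$ preserves cones and quasi-isomorphisms. Hence, if two terms of a fibre sequence are resolved, so is the third.

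\textbf{(2)} Define
\[
\Psi_0=h,\qquad\Psi_i=(\Gamma_{f_i}\Psi_{i-1})\circ H_{f_i}.
\]
By Proposition \ref{prop_key} all $\Psi_i$ are excisive. Put $I_i=(f_1,\dots,f_i)$. We claim that
\begin{equation}\label{eq_inv}
\Psi_i(A)\overset{\sim}{\longrightarrow}\Psi_i(A^\wedge_{I_i})\qquad\text{for all quasi-excellent }A.
\end{equation}
This is trivial for $i=0$. For $i>0$, Lemma \ref{lem_compl} gives $\Psi_i(A)\simeq\Gamma_{f_i}\Psi_{i-1}(A^\wedge_{f_i})$. The map $A^\wedge_{f_i}\to A^\wedge_{I_i}$ is an isomorphism on $I_{i-1}$-adic completions, and it remains so after inverting $f_i$. By induction it induces a quasi-isomorphism on $\Gamma_{f_i}\Psi_{i-1}$. The target is $\Psi_i(A^\wedge_{I_i})$, because $A^\wedge_{I_i}$ is henselian along $f_i$. This proves the claim. In particular, $\Psi_i(A)$ is acyclic if $I_iA=A$.

\textbf{(3)} \textit{The theory $A\mapsto\Psi_{i-1}(A_{f_i})$ is resolved.} By Eq. \eqref{eq_inv} it is quasi-isomorphic to $A\mapsto\Psi_{i-1}(\widehat A_i)$ on quasi-excellent rings. For the latter, the map to $\Ad$ is obtained by applying $\Psi_{i-1}$ to Eq. \eqref{eq_split}. The extra codegeneracy shows that it is a quasi-isomorphism.

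\textbf{(4)} \textit{The theory $\Gamma_{f_i}\Psi_{i-1}$ is resolved if and only if $\Psi_i$ is.} The natural map $\Gamma_{f_i}\Psi_{i-1}\to\Psi_i$ is an isomorphism on rings which are henselian along $f_i$. On rings in which $f_i$ is invertible, both sides are acyclic. Every henselian local ring is of one of these two types. Both theories preserve filtered colimits, so the map is a quasi-isomorphism on Nisnevich stalks.

The map is also a quasi-isomorphism on every ring $\widehat A_j$. For $j>i$ this ring is henselian along $f_i$, and for $j=i$ the element $f_i$ is invertible. For $j<i$ the ideal $I_{i-1}$ becomes the unit ideal, so both sides are acyclic by step (2). Each $\C^{p+1}A$ is a finite product of such rings. So the map induces a quasi-isomorphism on $\Ad$ as well.

\textbf{(5)} Apply steps (3) and (4) to the fibre sequence
\[
\Gamma_{f_i}\Psi_{i-1}(A)\longrightarrow\Psi_{i-1}(A)\longrightarrow\Psi_{i-1}(A_{f_i}).
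\]
They show that $\Psi_{i-1}$ is resolved if and only if $\Psi_i$ is. Since $f_r=1$, we have $\Psi_r=0$. Hence $\Psi_0=h$ is resolved.
\end{proof}

Together with Example \ref{ex_E}, this proves the second theorem of the introduction.

\begin{remark}
The Nisnevich topology cannot be replaced by the Zariski topology. On an irreducible curve with a split node we have $\mathcal K_0=\mathbf Z$. Its first Zariski cohomology vanishes. Its first Nisnevich cohomology does not, and the ad\`eles see this because completion separates the two branches.
\end{remark}

\section{Outlook}

For Hochschild homology, Braunling and Wolfson \cite{BW16} identify iterated boundary maps of localization sequences with the Tate--Beilinson residue of \cite{Bra18}. Theorem \ref{thm_smooth} says that such boundary maps carry the ad\`ele complex quasi-isomorphically to the Gersten complex, for every $E$. Thus local formulas for residues and for intersection numbers come from one construction. Theorem \ref{thm_general} shows that the ad\`ele complex remains a resolution where the Gersten complex does not.

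Three questions are not settled here. First, we do not know whether Theorem \ref{thm_general} holds with Beilinson's full rings $\A^\bullet(X)$ when $X$ is singular. Lemma \ref{lem_compl} relies on Popescu's theorem, which does not apply to their infinite products. Second, our local factors are $K$-groups of complete rings. Morrow \cite{Mor12} also considers the groups $\varprojlim_rK_n(A/\mm^r)$, which do not commute with filtered colimits and lie outside our axioms. Third, we have not checked these axioms for the general cycle modules of \cite{Bra14}.

\end{document}
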